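\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathop{{}\mathbb{E}}}

\begin{document}

\title{True complexity and positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Manners' polynomial bound in the true complexity problem of Gowers and Wolf.
  The exponent is at least as good as the original one, and the only inequalities used are Cauchy--Schwarz and the triangle inequality.

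  The argument works with functions that are positive definite in each variable separately.
  Three elementary rules for the means of such functions, applied to a three-dimensional grid, take the place of the diagrams, gates and circuits of the original proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polynomial bounds and true complexity}

Our subject is a family of inequalities of which the following, taken from~\cite{Man21}, is typical.
A function is \emph{$1$-bounded} if it takes values in the complex unit disc.

\begin{fact}
  There is an absolute constant $c>0$ such that, for all primes $p>5$ and all $1$-bounded functions $f_1,\dots,f_6$ on $\FF_p^n$,
  \begin{multline*}
    \Bigl\lvert \EE_{x,y,z} f_1(x) f_2(x+z) f_3(x+y) f_4(x+y+z) \\
    \times f_5(x+2y+3z) f_6(2x+3y+6z) \Bigr\rvert \le \|f_1\|_{U^2}^{c}.
  \end{multline*}
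\end{fact}

Here the Gowers norms are given by
\[
  \|f\|_{U^t}^{2^t} = \EE_{x,h_1,\dots,h_t} \Delta_{h_1}\cdots\Delta_{h_t} f(x),
  \qquad \Delta_h f(x) = f(x)\overline{f(x+h)}.
\]
The usual Cauchy--Schwarz argument controls the average above only by $\|f_1\|_{U^3}$.
The smaller norm suffices because the squares of the six forms are linearly independent.

In general, let $p$ be a prime, let $G=\FF_p^n$, and let $\Phi=(\phi_1,\dots,\phi_k)$ be a system of $k\ge2$ linear forms on $\FF_p^d$.
We write
\[
  \phi_i(x_1,\dots,x_d) = \sum_{\ell=1}^d a_{i\ell}x_\ell, \qquad a_{i\ell}\in\ZZ,\quad |a_{i\ell}|\le L,
\]
where $L\ge1$ is an integer.
The same formula defines a map $\phi_i\colon G^d\to G$, and we set
\[
  \Lambda_\Phi(f_1,\dots,f_k) = \EE_{x\in G^d}\prod_{i=1}^k f_i(\phi_i(x)).
\]

\begin{definition}
  Let $s(\Phi,i)$ be the largest $t\ge0$ for which $\phi_i^{\otimes t}$ lies in the $\FF_p$-span of the tensors $\phi_j^{\otimes t}$, $j\ne i$, or $\infty$ if there is no largest such $t$.
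  Put $s(\Phi)=\max_i s(\Phi,i)$.
\end{definition}

Gowers and Wolf~\cite{GW1} conjectured that $\Lambda_\Phi$ is controlled by the $U^{s(\Phi)+1}$-norm.
This was proved for fixed $p$ in~\cite{GW2,HL,HHL}, and for $n=1$ and $p$ large in~\cite{GW3,GT-reg,Alt}.
Those arguments rely on inverse theorems for the Gowers norms.
Gowers and Wolf also asked~\cite[Problem 7.8]{GW3} whether the control is polynomial, and whether Cauchy--Schwarz alone can establish it.
Manners showed that the answer to both questions is yes.

\begin{theorem}[{Manners~\cite[Theorem 1.1.5]{Man21}}]
  \label{thm:main}
  If $s(\Phi)<\infty$, then for all $n\ge1$, all $1$-bounded $f_1,\dots,f_k\colon G\to\CC$ and all $i_0\in[k]$,
  \[
    |\Lambda_\Phi(f_1,\dots,f_k)| \le \|f_{i_0}\|_{U^{s(\Phi)+1}}^{2^{-M}},
  \]
  where $M\ll k^3\bigl(\log k+\log\log(10L)\bigr)$.
\end{theorem}

We give a new proof, in the following form.
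It also contains the partially asymmetric statement~\cite[Theorem 1.1.8]{Man21}.

\begin{theorem}
  \label{thm:ext}
  Let $i_0\in[k]$, and let $s\ge0$ be an integer with $s(\Phi,i_0)\le s$ and $s(\Phi)\le s+1$.
  Then for all $n\ge1$ and all $1$-bounded $f_1,\dots,f_k\colon G\to\CC$,
  \[
    |\Lambda_\Phi(f_1,\dots,f_k)| \le \|f_{i_0}\|_{U^{s+1}}^{2^{-M}},
  \]
  where $M=0$ if $s\ge k-2$, and otherwise
  \[
    M = k^3+(s+1)k^2\bigl(14+8\log_2k+3\log_2\log_2(2L)\bigr).
  \]
\end{theorem}

Theorem~\ref{thm:main} is the case $s=s(\Phi)$.
Like the original proof, ours consists of changes of variable, the triangle inequality and $O(M)$ applications of Cauchy--Schwarz (see Remark~\ref{rem:count}).
It uses no Fourier analysis and no result from~\cite{Man21}.

\subsection{A model inequality}

All groups below are finite and abelian, and $\EE u$ denotes the mean of a function $u$ over its whole domain.

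\begin{definition}
  \label{def:pd}
  A function $u\colon Z\to\CC$ on a group $Z$ is \emph{positive definite}, or \emph{p.d.}, if there is a map $\psi$ from $Z$ to the unit ball of a finite-dimensional Hilbert space such that
  \[
    u(z-z')=\langle\psi(z),\psi(z')\rangle \qquad\text{for all } z,z'\in Z.
  \]
  A function on a product of groups $X_1\times\dots\times X_t$ is \emph{separately positive definite}, or \emph{s.p.d.}, if it is p.d.\ in each of its $t$ arguments whenever the others are fixed.
  We call these arguments its \emph{modes}.
\end{definition}

This is the usual notion of positive definiteness, with the normalization $u(0)\le1$ built in.
The example to keep in mind is
\begin{equation}
  \label{eq:bg}
  b_g(h_1,\dots,h_t)=\EE_{w\in G}\Delta_{h_1}\cdots\Delta_{h_t}g(w),
\end{equation}
where $g\colon G\to\CC$ is $1$-bounded.
To see that it is p.d.\ in $h_r$, let $F$ be the result of applying the other $t-1$ derivatives to $g$, and take $\psi(h)=F(\,\cdot-h)\in L^2(G)$.
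Note that $\EE b_g=\|g\|_{U^t}^{2^t}$.

A bilinear form $B$ satisfies $B(ax,y)=B(x,ay)$ for every integer $a$.
The next result says that an s.p.d.\ function with large $L^2$-norm obeys a statistical version of this law, even when $a$ is replaced by a matrix.

\begin{theorem}
  \label{thm:model}
  Let $b$ be s.p.d.\ on $X\times Y$, and let $A=(a_{i\ell})$ be a $k\times d$ integer matrix with $|a_{i\ell}|\le L$.
  Let $m$ be the least power of two with $m\ge4kd\log_2(2L)$.
  Then
  \[
    \EE_{x\in X^d,\,y\in Y^k}\ \prod_{i=1}^k b\bigl((Ax)_i,y_i\bigr)\prod_{\ell=1}^d\overline{b\bigl(x_\ell,(A^{\mathsf T}y)_\ell\bigr)}
    \ \ge\ \bigl(\EE|b|^2\bigr)^{4m^3}.
  \]
\end{theorem}

To prove it we use Cauchy--Schwarz to bound from below an average over an $m\times m\times m$ grid, which does not otherwise depend on $A$.
The mean of an s.p.d.\ function can only increase when its modes are restricted to subgroups, and one such restriction turns the grid average into the one above.

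\subsection{From the model inequality to true complexity}
\label{sub:sketch}

It helps to look first at the extreme case in which each $f_j$ is a polynomial phase of degree at most $t$ and $|\Lambda_\Phi|=1$.
Taking $t$ derivatives gives $t$-linear forms $B_j\colon G^t\to\RR/\ZZ$ with
\[
  \sum_{j=1}^k B_j\bigl(\phi_j(z_1),\dots,\phi_j(z_t)\bigr)=0 \qquad (z_1,\dots,z_t\in G^d).
\]
If $s(\Phi,i)<t$, we wish to deduce $B_i=0$, so that $f_i$ has degree at most $t-1$.

Say $t=2$.
Choosing $z_1$ and $z_2$ to be supported on single coordinates gives $\sum_jB_j(a_{j\ell}h',a_{j\ell'}h)=0$.
Now move the scalars $a_{j\ell'}$ to the first argument and add up equations of this kind.
We find that $\sum_jB_j(x_j,h)=0$ for every $x\in G^k$ in the span of the tuples $(a_{j\ell}a_{j\ell'}h')_{j\in[k]}$.
The hypothesis $s(\Phi,i)<2$ says that this span contains every tuple supported at position $i$, so $B_i=0$.
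For larger $t$ we repeat the step, merging one mode at a time into the first.

The real proof follows this outline, with the functions~\eqref{eq:bg} in place of the forms $B_j$.
Theorem~\ref{thm:model} moves the scalars.
The assumption that $f_j$ has degree at most $t$ becomes the assumption that $f_j$ is a dual function, which we can arrange at polynomial cost.

\subsection{Relation to previous work}

To our knowledge, \cite{Man21} has been the only proof of Theorem~\ref{thm:main}.
Special cases were obtained by Manners~\cite{Man18} and by Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS}.

We owe a good deal to~\cite{Man21}.
The plan of doing multilinear algebra on top-degree forms comes from there, as do the use of binary expansions and the idea of building a symmetric configuration first and specializing it afterwards.
Lemma~\ref{lem:stash} is Manners' ``stashing'' argument, and the iteration in Section~\ref{sub:structure} follows his; both are related to the degree-lowering method of Peluse~\cite{Pel}.
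Theorem~\ref{thm:model} is a matrix analogue of~\cite[Theorem 1.2.1]{Man21}, although in the scalar case its exponent is cubic rather than linear in $\log L$.

Other ingredients are also familiar.
For multilinear phases, monotonicity under restriction is a known property of analytic rank; see Lovett~\cite{Lov}.
The first step of Lemma~\ref{lem:grid} is a physical-space form of an argument of Gowers~\cite[Proposition 6.1]{Gow}.
The second is modelled on the standard count of complete tripartite hypergraphs, which goes back to Erd\H{o}s~\cite{Erd}.

What is new is the use of separate positive definiteness to carry out the multilinear algebra.
It removes the need for the linear data, diagrams, gates and circuit constructions that make up most of~\cite[Sections 2--6]{Man21}.

\subsection{Outline of the paper}

Section~\ref{sec:framework} sets out the rules for manipulating s.p.d.\ functions.
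Theorem~\ref{thm:model} is proved in Section~\ref{sec:model}, and Theorem~\ref{thm:ext} in Section~\ref{sec:main}.
Section~\ref{sec:conj} records what is left open.

\section{The positivity framework}
\label{sec:framework}

We write $(u*v)(z)=\EE_{z'}u(z')v(z-z')$.
The phrase ``by convexity'' refers to the bound $(\EE F)^N\le\EE F^N$ for $F\ge0$.
In every case $N$ is a power of two, so this is $\log_2N$ applications of Cauchy--Schwarz.

\subsection{Closure properties}

If $u$ is p.d., then Definition~\ref{def:pd} gives at once
\[
  |u|\le1,\qquad u(-z)=\overline{u(z)},\qquad 0\le u(0)\le1,\qquad \EE u=\bigl\|\EE\psi\bigr\|^2\ge0.
\]
It follows that the mean of an s.p.d.\ function is a real number in $[0,1]$.

\begin{lemma}
  \label{lem:closure}
  The following operations preserve positive definiteness:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item taking products;
    \item taking convex combinations;
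    \item composing with a homomorphism, and in particular complex conjugation;
    \item passing from $u$ on $Z\times Z'$ to $\EE_{z'}u(\,\cdot\,,z')$ on $Z$.
  \end{enumerate}
  They also preserve separate positive definiteness, provided \textup{(iii)} and \textup{(iv)} are performed within a single mode.
\end{lemma}
\begin{proof}
  Use the maps $\psi_1\otimes\psi_2$, $\bigoplus_j\lambda_j^{1/2}\psi_j$, $\psi\circ\theta$ and $\EE_{z'}\psi(\,\cdot\,,z')$ respectively.
  For the last sentence, check one mode at a time.
  In case (iv), the modes that are not being averaged are covered by (ii).
\end{proof}

We use this lemma without comment from now on.
For instance, it shows that a convolution of p.d.\ functions is p.d.

\subsection{Three rules}

\begin{lemma}
  \label{lem:rules}
  Let $b,c$ be s.p.d.\ on $X_1\times\dots\times X_t$, and let $u,v$ be p.d.\ on $Z$.
  \begin{enumerate}[label=\textup{(\alph*)}]
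    \item \textup{(Restriction.)} For any homomorphisms $\theta_r\colon X_r'\to X_r$,
      \[
        \EE b\le\EE_{x_1\in X_1',\dots,x_t\in X_t'}b(\theta_1x_1,\dots,\theta_tx_t).
      \]
    \item \textup{(Deletion.)} If $c$ is independent of some mode, then $\EE bc\le\EE b$.
    \item \textup{(Doubling.)} We have
      \[
        \bigl(\EE uv\bigr)^2\le\EE(u*u)v=\EE_{z,z'}u(z)u(z')v(z+z').
      \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), we may treat the modes in turn, so it is enough to consider a p.d.\ function $u$ and a homomorphism $\theta\colon Z'\to Z$.
  If $\psi$ represents $u$, then by Cauchy--Schwarz
  \[
    \EE u=\Bigl\|\EE_z\EE_{z'}\psi(z+\theta z')\Bigr\|^2\le\EE_z\Bigl\|\EE_{z'}\psi(z+\theta z')\Bigr\|^2=\EE_{z',z''}u(\theta z'-\theta z'')=\EE u\circ\theta.
  \]

  For (b), suppose $c$ is independent of $x_r$.
  Setting $x_r=0$ shows that $c$ takes values in $[0,1]$.
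  Since $\EE_{x_r}b\ge0$ for all values of the other modes, the claim follows.

  For (c), let $\psi$ represent $v$.
  Then $\EE uv=\langle\EE_zu(z)\psi(z),\psi(0)\rangle$, so by Cauchy--Schwarz
  \[
    \bigl(\EE uv\bigr)^2\le\Bigl\|\EE_zu(z)\psi(z)\Bigr\|^2=\EE_{z,z'}u(z)\overline{u(z')}v(z-z').
  \]
  Now replace $z'$ by $-z'$.
\end{proof}

\subsection{Doubling many factors}

Applying the doubling rule to each of $\kappa$ factors in turn would cost an exponent $2^\kappa$.
The bound on $M$ requires something cheaper.

\begin{lemma}
  \label{lem:many}
  Let $\kappa$ be a power of two, and let $u_1,\dots,u_\kappa$ be p.d.\ on $Z$.
  Then
  \[
    \EE\prod_{j=1}^\kappa(u_j*u_j)\ge\Bigl(\EE\prod_{j=1}^\kappa u_j\Bigr)^{2\kappa^2}.
  \]
\end{lemma}
\begin{proof}
  For $\kappa=1$ we have equality.
  Assume the result for $\kappa$, and take $2\kappa$ functions $u_1,v_1,\dots,u_\kappa,v_\kappa$ whose product has mean $\delta$.
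  Put $w_j=u_jv_j$, and define p.d.\ functions of $\mathbf z=(z_1,\dots,z_\kappa)\in Z^\kappa$ by
  \[
    U(\mathbf z)=\prod_ju_j(z_j),\qquad V(\mathbf z)=\prod_jv_j(z_j),\qquad W(\mathbf z)=\EE_{z\in Z}\prod_jw_j(z-z_j).
  \]
  By the inductive hypothesis, $\EE UVW=\EE\prod_j(w_j*w_j)\ge\delta^{2\kappa^2}$.
  Doubling $U$ and then $V$ gives
  \[
    \delta^{8\kappa^2}\le\EE(U*U)(V*V)W=\EE_{z,\mathbf z}\prod_j(u_j*u_j)(z_j)\,(v_j*v_j)(z_j)\,w_j(z-z_j).
  \]
  The last integrand is p.d.\ on $Z^{\kappa+1}$.
  Restrict it to $z_1=\dots=z_\kappa=z$ and delete the constants $w_j(0)$.
  This is the result for $2\kappa$.
\end{proof}

\section{A proof of Theorem~\ref{thm:model}}
\label{sec:model}

Throughout this section $b$ is s.p.d.\ on $X\times Y$.

\subsection{Building the grid}

Given $m_1,m_2,m_3\ge1$, we take variables $\xi_\alpha,\xi'_\beta,\xi''_\gamma\in X$ and $\eta_{\alpha\beta\gamma}\in Y$, for $0\le\alpha<m_1$, $0\le\beta<m_2$ and $0\le\gamma<m_3$.
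A subscript $+$ denotes summation over that index, so that for example $\eta_{\alpha++}=\sum_{\beta,\gamma}\eta_{\alpha\beta\gamma}$.
Let $Q(m_1,m_2,m_3)$ be the mean of
\begin{multline}
  \label{eq:grid}
  \prod_{\alpha,\beta,\gamma}b(\xi_\alpha+\xi'_\beta+\xi''_\gamma,\eta_{\alpha\beta\gamma}) \\
  \times\prod_\alpha\overline{b(\xi_\alpha,\eta_{\alpha++})}\ \prod_\beta\overline{b(\xi'_\beta,\eta_{+\beta+})}\ \prod_\gamma\overline{b(\xi''_\gamma,\eta_{++\gamma})}.
\end{multline}
This function is s.p.d., with $(\xi,\xi',\xi'')$ as its first mode and $\eta$ as its second.
If $b$ is a bilinear phase, it is identically $1$.

\begin{lemma}
  \label{lem:grid}
  If $m$ is a power of two, then $Q(m,m,m)\ge\bigl(\EE|b|^2\bigr)^{4m^3}$.
\end{lemma}
\begin{proof}
  We begin with $m=1$.
  Fix $\eta\in Y$, and put $v=b(\,\cdot\,,\eta)$ and $u=\overline v$.
  Doubling twice gives
  \[
    \bigl(\EE|v|^2\bigr)^4\le\EE_{x_1,\dots,x_4\in X}u(x_1)u(x_2)u(x_3)u(x_4)\,v(x_1+x_2+x_3+x_4).
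  \]
  Restrict to $x_4=0$, delete $u(0)$, and average over $\eta$.
  By convexity, this yields $Q(1,1,1)\ge(\EE|b|^2)^4$.

  Since $Q$ is symmetric in its three arguments, it remains to show that
  \begin{equation}
    \label{eq:double}
    Q(2m_1,m_2,m_3)\ge Q(m_1,m_2,m_3)^2.
  \end{equation}
  Fix $\xi'$ and $\xi''$.
  Let $u(\eta)$ be the mean over $\xi$ of the product of the first two of the four products in~\eqref{eq:grid}.
  Let $v(\eta)$ be the product of the last two, which do not involve $\xi$.
  Both $u$ and $v$ are p.d.\ on $Y^{m_1m_2m_3}$, so by doubling
  \[
    \Bigl(\EE_\eta u(\eta)v(\eta)\Bigr)^2\le\EE_{\eta,\tilde\eta}u(\eta)u(\tilde\eta)v(\eta+\tilde\eta).
  \]
  Regard $\eta$ and $\tilde\eta$ as the two halves of a $2m_1\times m_2\times m_3$ array.
  Then the mean of the right-hand side over $\xi',\xi''$ is exactly $Q(2m_1,m_2,m_3)$, and~\eqref{eq:double} follows by convexity.
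\end{proof}

\subsection{An addition chain}

Let $A$ and $m$ be as in Theorem~\ref{thm:model}.
We choose a list of vectors $\sigma_0,\dots,\sigma_{m-1}\in\ZZ^d$, with repetitions allowed, such that:
\begin{itemize}
  \item $\sigma_0=0$, and $\sigma_1,\dots,\sigma_d$ is the standard basis;
  \item every later term is a sum or difference of two earlier terms;
  \item for some distinct indices $\nu_1,\dots,\nu_k>d$, the vector $\sigma_{\nu_i}$ is the $i$th row of $A$.
\end{itemize}
Indeed, with $\lambda=\lfloor\log_2L\rfloor+1$, each row has the form $\sum_{0\le q<\lambda}2^q\tau_q$ with $\tau_q\in\{-1,0,1\}^d$.
We reach it from $0$ in $\lambda$ rounds, each consisting of one doubling and at most $d$ additions or subtractions of basis vectors.
The whole list then has at most $(d+1)(k\lambda+1)\le4kd\lambda\le m$ terms, and we pad it with zeros.

Call a triple of indices $(\alpha,\beta,\gamma)$ \emph{good} if $\sigma_\alpha+\sigma_\beta=\sigma_\gamma$.
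Call an $m\times m\times m$ integer array $w$ a \emph{flow} if it is supported on good triples and $w_{+\beta+}=w_{++\gamma}=0$ for all $\beta,\gamma$.
Its \emph{boundary} is the formal sum $\partial w=\sum_\alpha w_{\alpha++}[\alpha]$.

\begin{lemma}
  \label{lem:flow}
  For each $i\in[k]$ there are a flow $w^i$ and an integer $c_i$ with
  \[
    \partial w^i=\sum_{\ell=1}^da_{i\ell}[\ell]-[\nu_i]+c_i[0].
  \]
\end{lemma}
\begin{proof}
  The boundaries of flows form a group.
  We work modulo this group and modulo $[0]$.
  Identify a triple with its indicator array.
  If $(\alpha,\beta,\gamma)$ is good, then
  \[
    (\gamma,0,\gamma)-(\alpha,\beta,\gamma)+(0,\beta,\beta)-(\beta,0,\beta)
  \]
  is a flow, with boundary $[\gamma]-[\alpha]+[0]-[\beta]$.
  Thus $[\gamma]\equiv[\alpha]+[\beta]$ for every good triple.
  By induction along the list, $[\nu]\equiv\sum_\ell(\sigma_\nu)_\ell[\ell]$ for every $\nu$.
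  Take $\nu=\nu_i$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
  Apply the restriction rule to~\eqref{eq:grid}, with $m_1=m_2=m_3=m$ and the substitution
  \[
    \xi_\alpha=\xi'_\alpha=-\xi''_\alpha=\sum_{\ell=1}^d(\sigma_\alpha)_\ell\,x_\ell,\qquad
    \eta_{\alpha\beta\gamma}=\sum_{i=1}^kw^i_{\alpha\beta\gamma}\,y_i,
  \]
  where $x\in X^d$ and $y\in Y^k$.
  We go through the factors.
  \begin{itemize}
    \item In the first product, a factor has first argument $0$ if its triple is good, and second argument $0$ otherwise.
    \item In the third and fourth products, every factor has second argument $0$.
    \item In the second product, the factor $\alpha=\ell\in[d]$ is $\overline{b(x_\ell,(A^{\mathsf T}y)_\ell)}$, and the factor $\alpha=\nu_i$ is $\overline{b((Ax)_i,-y_i)}=b((Ax)_i,y_i)$.
      The factor $\alpha=0$ has first argument $0$, and all the others have second argument $0$.
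  \end{itemize}
  Delete every factor with a zero argument from this list.
  What remains is the average in Theorem~\ref{thm:model}, which is therefore at least $Q(m,m,m)$.
  Lemma~\ref{lem:grid} completes the proof.
\end{proof}

\section{A proof of Theorem~\ref{thm:ext}}
\label{sec:main}

\subsection{The structure of the proof}
\label{sub:structure}

Since $s(\Phi)<\infty$, no form is a multiple of another over $\FF_p$.
Hence the maps $\phi_i\colon G^d\to G$ are surjective, and so are the maps $(\phi_i,\phi_j)\colon G^d\to G^2$ for $i\ne j$.

We may assume that $d\le k$.
Indeed, $\Lambda_\Phi$ and the numbers $s(\Phi,i)$ depend only on the column space of $A=(a_{i\ell})$ over $\FF_p$, so we can discard all but $k$ of the columns without increasing $L$.
Let $m$ be as in Theorem~\ref{thm:model}, let $\kappa$ be the least power of two with $\kappa\ge k$, and set
\begin{equation}
  \label{eq:K}
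  K=2\kappa^2\cdot4m^3\le2^{14}k^8\bigl(\log_2(2L)\bigr)^3.
\end{equation}
All functions $f_j$ below are $1$-bounded functions on $G$.

\begin{definition}
  A function $f\colon G\to\CC$ is a \emph{dual function of order $t$} if
  \[
    f(x)=\EE_{h\in G^t}\ \prod_{\omega\in\{0,1\}^t\setminus\{0\}}g_\omega(x+\omega\cdot h)
  \]
  for some $1$-bounded functions $g_\omega\colon G\to\CC$.
\end{definition}

Such a function is $1$-bounded.
It is also a dual function of order $t+1$, as we see by taking $g_\omega=1$ whenever $\omega_{t+1}=1$.

The proof rests on three lemmas.
The first is the usual generalized von Neumann inequality~\cite{Gow,GT-lin}.

\begin{lemma}
  \label{lem:gvn}
  For every $i\in[k]$ we have $|\Lambda_\Phi(f_1,\dots,f_k)|\le\|f_i\|_{U^{k-1}}$.
\end{lemma}

The second turns control by a Gowers norm into structure.

\begin{lemma}
  \label{lem:stash}
  Fix $j\in[k]$ and the functions $f_i$ for $i\ne j$, and write $\Lambda(f)$ for the value of $\Lambda_\Phi$ with $f$ in position $j$.
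  Suppose that $|\Lambda(f)|\le\|f\|_{U^t}^{1/R}$ for all $1$-bounded $f$.
  Then for every $1$-bounded $f$ there is a dual function $f'$ of order $t$ with $|\Lambda(f')|\ge|\Lambda(f)|^{2^{t+1}R}$.
\end{lemma}

The third turns structure into control by a smaller Gowers norm.

\begin{lemma}[Key lemma]
  \label{lem:key}
  Let $i\in[k]$, and let $r,t$ be integers with $s(\Phi,i)<r\le t$.
  Suppose that the functions $f_j$ with $j\ne i$ are, with at most one exception, dual functions of order $t+1$.
  Then
  \[
    |\Lambda_\Phi(f_1,\dots,f_k)|\le\|f_i\|_{U^t}^{1/K^{r-1}}.
  \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ext} given these lemmas]
  If $s\ge k-2$, use Lemma~\ref{lem:gvn} and the monotonicity of the Gowers norms.
  So assume $s\le k-3$.

  We make one pass through the indices $j\ne i_0$ for each $t=k-1,k-2,\dots,s+2$, in that order.
  During pass $t$ we use Lemma~\ref{lem:stash} to replace each $f_j$ in turn by a dual function of order $t$.
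  The function $f_{i_0}$ is never changed.

  We must check the hypothesis of Lemma~\ref{lem:stash}.
  In the first pass it holds with $R=1$, by Lemma~\ref{lem:gvn}.
  When we treat $j$ in a later pass, all the functions other than $f_j$ and $f_{i_0}$ are dual functions of order $t$ or $t+1$, and hence of order $t+1$.
  Also $s(\Phi,j)<s+2\le t$.
  So Lemma~\ref{lem:key}, with $i=j$ and $r=s+2$, gives the hypothesis with $R=K^{s+1}$.

  At the end, every function other than $f_{i_0}$ is a dual function of order $s+2$.
  Lemma~\ref{lem:key}, with $i=i_0$ and $r=t=s+1$, bounds the final average by $\|f_{i_0}\|_{U^{s+1}}^{1/K^s}$.
  There were fewer than $k^2$ replacements, each costing an exponent at most $2^kK^{s+1}$.
  The original functions therefore satisfy
  \[
    |\Lambda_\Phi(f_1,\dots,f_k)|^{(2^kK^{s+1})^{k^2}}\le\|f_{i_0}\|_{U^{s+1}},
  \]
  and~\eqref{eq:K} gives the stated value of $M$.
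\end{proof}

\subsection{Dual functions}

We recall a standard estimate.
Let $Z$ be a group, and let $w$ be a random parameter taking finitely many values.
Suppose $F_w\colon Z\to\CC$ is arbitrary, and that for each $r\in[t]$ the function $H_{r,w}\colon Z^t\to\CC$ is $1$-bounded and independent of $z_r$.
Then
\begin{equation}
  \label{eq:box}
  \Bigl\lvert\EE_w\EE_{z_1,\dots,z_t}F_w(z_1+\dots+z_t)\prod_{r=1}^tH_{r,w}(z_1,\dots,z_t)\Bigr\rvert^{2^t}\le\EE_w\|F_w\|_{U^t(Z)}^{2^t}.
\end{equation}
To prove this, apply Cauchy--Schwarz in $(w,z_1,\dots,z_{t-1})$, which removes $H_{t,w}$ and duplicates $z_t$.
If $t=1$ we are done.
Otherwise, use the case $t-1$ with the parameter $(w,z_t,z_t')$ and the functions $F_w(\,\cdot+z_t)\overline{F_w(\,\cdot+z_t')}$.

\begin{proof}[Proof of Lemma~\ref{lem:gvn}]
  For each $j\ne i$, choose $v_j\in\FF_p^d$ with $\phi_j(v_j)=0$ and $\phi_i(v_j)=1$.
  In the definition of $\Lambda_\Phi$, replace $x$ by $x+\sum_{j\ne i}v_jz_j$ and average over $z_j\in G$.
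  The $j$th factor is then independent of $z_j$, and the $i$th is $f_i(\phi_i(x)+\sum_{j\ne i}z_j)$.
  Apply~\eqref{eq:box} with parameter $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stash}]
  We have $\Lambda(f)=\EE fg$, where $g(y)$ is the mean of $\prod_{i\ne j}f_i(\phi_i(x))$ over those $x$ with $\phi_j(x)=y$.
  The function $g$ is $1$-bounded, so Cauchy--Schwarz and the hypothesis give
  \[
    |\Lambda(f)|^2\le\EE|g|^2=\Lambda(\overline g)\le\|g\|_{U^t}^{1/R}.
  \]
  Let $f'$ be the dual function of order $t$ with $g_\omega=g$ when $\sum_r\omega_r$ is even, and $g_\omega=\overline g$ when it is odd.
  Then $\Lambda(f')=\EE f'g=\|g\|_{U^t}^{2^t}\ge|\Lambda(f)|^{2^{t+1}R}$.
\end{proof}

The next lemma corresponds to taking $t$ derivatives in Section~\ref{sub:sketch}.

\begin{lemma}
  \label{lem:diff}
  Let $t\ge1$, and let $J\subseteq[k]$ have at most two elements.
  Suppose that $f_j$ is a dual function of order $t+1$ for each $j\notin J$.
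  Then there are $1$-bounded functions $g_1,\dots,g_k$, with $g_j=f_j$ for $j\in J$, such that
  \[
    |\Lambda_\Phi(f_1,\dots,f_k)|^{2^t}\le\EE_{z_1,\dots,z_t\in G^d}\ \prod_{j=1}^kb_{g_j}\bigl(\phi_j(z_1),\dots,\phi_j(z_t)\bigr).
  \]
\end{lemma}
\begin{proof}
  For $j\notin J$, expand $f_j$ in terms of functions $g_{j,\omega}$, where $\omega=(\omega_0,\dots,\omega_t)$, and variables $h_j=(h_{j,0},\dots,h_{j,t})$.
  In $\Lambda_\Phi$, make the substitution
  \[
    x\mapsto x+z_1+\dots+z_t,\qquad h_{j,r}\mapsto h_{j,r}-\phi_j(z_r)\quad(j\notin J,\ 1\le r\le t),
  \]
  and average over $z_1,\dots,z_t\in G^d$.
  The argument of $g_{j,\omega}$ becomes
  \[
    \phi_j(x)+\omega\cdot h_j+\sum_{r=1}^t(1-\omega_r)\phi_j(z_r).
  \]
  This is independent of some $z_r$ unless $\omega=(1,0,\dots,0)$.

  For $j\notin J$, put $g_j=g_{j,(1,0,\dots,0)}$ and $w_j=\phi_j(x)+h_{j,0}$.
  For $j\in J$, put $g_j=f_j$ and $w_j=\phi_j(x)$.
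  Applying~\eqref{eq:box} with $Z=G^d$ and parameter $(x,(h_j)_{j\notin J})$, we obtain
  \[
    |\Lambda_\Phi(f_1,\dots,f_k)|^{2^t}\le\EE_w\|F_w\|_{U^t(G^d)}^{2^t},\qquad F_w(z)=\prod_{j=1}^kg_j(w_j+\phi_j(z)).
  \]
  Since $|J|\le2$, the tuple $w=(w_1,\dots,w_k)$ is uniformly distributed on $G^k$.
  Expanding the Gowers norm and averaging over each $w_j$ separately gives the result.
\end{proof}

\subsection{Merging two modes}

For a subgroup $X\le G^k$, define another subgroup
\[
  \Phi X=\Bigl\{\Bigl(\sum_{\ell=1}^da_{j\ell}\,x_{\ell,j}\Bigr)_{j\in[k]}\colon x_1,\dots,x_d\in X\Bigr\}\le G^k,
\]
where $x_{\ell,j}$ is the $j$th coordinate of $x_\ell$.
We write $\iota_i(h)\in G^k$ for the tuple with $h$ in position $i$ and zeros elsewhere.

\begin{lemma}
  \label{lem:merge}
  Let $b_1,\dots,b_k$ be s.p.d.\ on $G\times G$, and let $X\le G^k$.
  Then
  \[
    \Bigl(\EE_{x\in X}\EE_{z\in G^d}\prod_{j=1}^kb_j(x_j,\phi_j(z))\Bigr)^K\le\EE_{x\in\Phi X}\EE_{h\in G}\prod_{j=1}^kb_j(x_j,h).
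  \]
\end{lemma}
\begin{proof}
  Write the left-hand side as $\delta^K$.
  Define an s.p.d.\ function on $X\times G^k$ by
  \[
    b(x,y)=\EE_{z\in G^d}\prod_{j=1}^kb_j(x_j,y_j+\phi_j(z)).
  \]
  It is unchanged if we add $(\phi_j(z'))_{j\in[k]}$ to $y$, for any $z'\in G^d$.

  We first show that $b$ has large $L^2$-norm.
  Fix $x\in X$ and put $u_j(z)=b_j(x_j,\phi_j(z))$, a p.d.\ function on $G^d$.
  As $\phi_j$ is surjective,
  \[
    \EE_{y_j\in G}b_j(x_j,y_j+\phi_j(z))\,\overline{b_j(x_j,y_j+\phi_j(z'))}=(u_j*u_j)(z-z').
  \]
  Hence $\EE_y|b(x,y)|^2=\EE\prod_j(u_j*u_j)$.
  Apply Lemma~\ref{lem:many}, with $u_j=1$ for $k<j\le\kappa$, and average over $x$.
  By convexity, $\EE|b|^2\ge\delta^{2\kappa^2}$.

  Next apply Theorem~\ref{thm:model} to $b$, with $Y=G^k$ and $A=(a_{i\ell})$.
  The average in that theorem is then at least $\delta^K$.
  Restrict it to $y_i=\iota_i(h)$ for all $i\in[k]$, where $h\in G$.
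  Now $(A^{\mathsf T}y)_\ell=(a_{j\ell}h)_{j\in[k]}$, which has the form $(\phi_j(z'))_{j\in[k]}$.
  So $b(x_\ell,(A^{\mathsf T}y)_\ell)=b(x_\ell,0)$, and these $d$ factors may be deleted.
  We are left with
  \begin{align*}
    \delta^K&\le\EE_{x\in X^d}\EE_{h\in G}\prod_{i=1}^kb\bigl((Ax)_i,\iota_i(h)\bigr)\\
    &=\EE_{x\in X^d}\ \EE_{h,z_1,\dots,z_k}\ \prod_{i,j=1}^kb_j\Bigl(\sum_\ell a_{i\ell}x_{\ell,j},\ 1_{i=j}\,h+\phi_j(z_i)\Bigr).
  \end{align*}
  The last integrand is s.p.d., with modes $x$ and $(h,z_1,\dots,z_k)$.
  Restrict to $z_1=\dots=z_k=0$, and delete the factors with $i\ne j$, whose second argument is now $0$.
  The factors with $i=j$ give the required average, since $(\sum_\ell a_{j\ell}x_{\ell,j})_{j\in[k]}$ is uniformly distributed on $\Phi X$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
  Apply Lemma~\ref{lem:diff}, with $J$ consisting of $i$ and the exceptional index if there is one.
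  Write $b_j=b_{g_j}$, so that $\EE b_i=\|f_i\|_{U^t}^{2^t}$.

  Let $X_1=\{(\phi_j(z))_{j\in[k]}\colon z\in G^d\}$ and $X_{q+1}=\Phi X_q$.
  For $1\le q\le t$, put
  \[
    \delta_q=\EE_{x\in X_q}\ \EE_{\substack{h_2,\dots,h_q\in G\\ z_{q+1},\dots,z_t\in G^d}}\ \prod_{j=1}^kb_j\bigl(x_j,h_2,\dots,h_q,\phi_j(z_{q+1}),\dots,\phi_j(z_t)\bigr).
  \]
  Lemma~\ref{lem:diff} says that $|\Lambda_\Phi(f_1,\dots,f_k)|^{2^t}\le\delta_1$.
  For $q<t$, fix every variable in $\delta_q$ except $x$ and $z_{q+1}$, and apply Lemma~\ref{lem:merge} to modes $1$ and $q+1$.
  Averaging over the fixed variables gives $\delta_q^K\le\delta_{q+1}$, by convexity.
  Hence $\delta_1^{K^{r-1}}\le\delta_r$.

  By induction on $q$, the group $X_q$ contains $(a_{j\ell_1}\cdots a_{j\ell_q}h)_{j\in[k]}$ for all $\ell_1,\dots,\ell_q\in[d]$ and $h\in G$.
  As $r>s(\Phi,i)$, some linear functional takes the value $1$ at $\phi_i^{\otimes r}$ and vanishes at $\phi_j^{\otimes r}$ for all $j\ne i$.
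  In coordinates, there are $c_{\ell_1,\dots,\ell_r}\in\FF_p$ with
  \[
    \sum_{\ell_1,\dots,\ell_r}c_{\ell_1,\dots,\ell_r}\,a_{j\ell_1}\cdots a_{j\ell_r}=1_{j=i}\qquad(j\in[k]).
  \]
  It follows that $\iota_i(h)\in X_r$ for every $h\in G$.

  We may therefore restrict the first mode in $\delta_r$ to $x=\iota_i(h_1)$, with $h_1\in G$, and delete the factors with $j\ne i$.
  Since $\phi_i$ is surjective, this gives $\delta_r\le\EE b_i$.
  Altogether,
  \[
    |\Lambda_\Phi(f_1,\dots,f_k)|^{2^tK^{r-1}}\le\|f_i\|_{U^t}^{2^t},
  \]
  as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:ext}, and with it that of Theorem~\ref{thm:main}.

\begin{remark}
  \label{rem:count}
  Every p.d.\ function above is an average of products of the $f_j$ and their conjugates, and its representing vectors are given explicitly by Lemma~\ref{lem:closure}.
  Each use of Lemma~\ref{lem:merge}, including the appeals to convexity, takes $O(\log K)$ applications of Cauchy--Schwarz.
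  Each replacement in Section~\ref{sub:structure} therefore takes $O(k+(s+1)\log K)$.
  When $s\le k-3$ the total is $O(M)$, and otherwise only the standard Lemma~\ref{lem:gvn} and monotonicity are needed.
\end{remark}

\section{Conjectures}
\label{sec:conj}

Manners conjectures~\cite[Conjecture 1.1.7]{Man21} that a bound as in Theorem~\ref{thm:ext} holds without the hypothesis $s(\Phi)\le s+1$.
We have not proved this.
Our iteration cannot take $f_j$ below order $s(\Phi,j)+1$, whereas its last step needs the other functions to have order $s+2$.
The more general conjectures of~\cite[Section 7]{Man21} concern a formal system of Cauchy--Schwarz deductions, which we have not used, and we do not address them.

\end{document}
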